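\documentclass[10pt,fleqn]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Zahl}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tht}{\theta}
\newcommand{\gb}{\nabla}
\newcommand{\sgb}{\nabla^\perp}
\newcommand{\EV}{{\sf E}}
\newcommand{\PR}{{\sf Pr}}
\newcommand{\Proj}{{\sf P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Arm}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\avg}{avg}

\begin{document}

\title[Tracer spectrum in a static random flow]
{Tracer turbulence in a static random flow:\\ the $k^{-5/4}$ spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A passive tracer with a uniform mean gradient is stirred by a static two-dimensional flow of amplitude $U$, whose stream function interpolates independent random values on the triangular lattice.
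For large $U$ we determine the tracer spectrum from the mixing length down to the dissipation scale, up to constants independent of $U$.
It is $U^{7/13}|k|^{-5/4}$ for $U^{-4/13}\ll|k|\ll1$ and $U^{7/13}|k|^{-2}$ for $1\ll|k|\ll U^{3/13}$.
We also prove that the tracer is strongly intermittent: in the first range, the structure functions of all orders $0<p\le2$ have the same exponent $1/4$.
\end{abstract}

\maketitle

\section{Introduction and Setup}

A passive tracer $\tht$, carried by an incompressible velocity $u$ and supplied by a source $g$, obeys
\begin{equation}\label{q:dtht}
   \partial_t\tht+u\cdot\gb\tht=\Delta\tht+g.
\end{equation}
Classical theory offers three power laws for its spectrum.
The law of Obukhov and Corrsin \cite{Ob,Co} applies where a rough velocity dominates diffusion, and that of Batchelor \cite{Ba} where a smooth one does.
Where diffusion dominates, Batchelor, Howells and Townsend (BHT) \cite{BHT} predicted $|\tht_k|^2\propto|k|^{-4}|u_k|^2$.

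Jolly and Wirosoetisno proved the BHT law for small random velocities in two and three dimensions \cite{JW1,JW2}, and for large planar velocities at wavenumbers that are large in terms of $u$ \cite{JW3}.
Forms of Batchelor's law are proved in \cite{BBP,CR,LM}, and forms of the Obukhov--Corrsin law in \cite{Ro,DL,FM}, all for velocities that depend on time.
For static flows with a self-similar range of scales, regularity estimates uniform in the diffusivity are given in \cite{ABK}.

These works do not say what a strong {\em static planar\/} flow does to the spectrum at the wavenumbers where advection dominates.
As remarked in \cite{JW1}, such a flow is integrable, so one might expect no turbulence at all.
In this paper we answer the question for a random flow with a single length scale.
The tracer develops two power-law ranges, both of which grow without bound with the amplitude $U$.
One has the slope $-5/4$, which belongs to none of the classical theories, and in it the low-order structure functions all scale with one exponent.

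The mechanism is percolation of the streamlines.
The largest typical contours of the stream function at level $t$ have diameter $|t|^{-4/3}$ and length $|t|^{-7/3}$.
The time $|t|^{-7/3}/U$ needed to go round one equals the diffusion time $t^2$ when $|t|$ is about $h$, where
\begin{equation}\label{q:hL}
   h:=U^{-3/13}\quad\text{and}\quad L:=h^{-4/3}=U^{4/13}.
\end{equation}
We show that $\tht$ is nearly constant inside contours with $|t|\gg h$.
These {\em plateaux\/} are separated by {\em cliffs\/} of width $h$ and height $L$, which follow curves of dimension $7/4$ up to the mixing length $L$.

The scales \eqref{q:hL} are due to Isichenko, Kalda, Tatarinova, Tel'kovskaya and Yan'kov \cite{IK,Is}.
They predicted from them an effective diffusivity $U^{10/13}$, which Fannjiang and Papanicolaou \cite{FP} derived under percolation hypotheses.
We need that value as a normalisation and derive it in Lemma~\ref{t:amp}.
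Our subject is how the variance is distributed over scales, which the effective diffusivity does not determine.
The heuristic link between the dimension of a front and a spectral slope is in \cite{VH}.
Plateaux, cliffs and saturating exponents are familiar from simulations of time-dependent flows \cite{HS,CL}.
We know of no earlier statement of the laws below for static random flows.

The proof borrows several tools: the conjugate function of planar conduction problems \cite{Dy,AN}, cut-offs that are constant on streamlines \cite{He,NPR}, Gehring's lemma above a random scale as in \cite{AD}, and Kesten's counting of pivotal sites \cite{Ke,No,GPS}.
We work on the triangular lattice because the sharp percolation estimates we need are published for it \cite{SW,DG,HLS}.
The random-phase fields of \cite{JW1} are not covered, and we do not treat individual shells with $|k|\ll1/L$ or $|k|\gg1/h$.

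\medskip\hbox to\hsize{\qquad\hrulefill\qquad}\medskip

We identify the sites of the unit triangular lattice with $\Zahl^2$ through the basis $(1,0)$, $(\frac12,\frac{\sqrt3}2)$.
The maximum norm in these coordinates is $\|x\|$, and it is used for diameters; $|x|$ is the Euclidean norm.
We write $B_n(x)$ for the rhombus $\{\|y-x\|\le n\}$ and $B_n:=B_n(0)$, rounding radii to integers where needed.

Let $\xi_v$, $v\in\Zahl^2$, be independent and uniform on $[-1,1]$.
On each triangle, with barycentric coordinates $\lambda_v$, we put
\begin{equation}\label{q:psi}
   \psi=\frac{\sum_v\xi_v\,G(\lambda_v)}{\sum_vG(\lambda_v)}
   \quad\text{and}\quad u=U\sgb\psi=U(-\partial_y\psi,\partial_x\psi).
\end{equation}
All results hold for both of the choices
\[
   G(s)=s\qquad\text{and}\qquad G(s)=\exp\Bigl(\frac1{1-s}-\frac1s\Bigr).
\]
The first is linear interpolation, and the second gives a $C^\infty$ flow.
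Indeed, near an edge $ab$ one has $\lambda_{a,b}=\frac12\pm s-\frac12|y|$ and $\lambda_c=|y|$, where $G(\lambda_a)/G(\lambda_b)$ is even and analytic in $y$ and $G(|y|)$ is flat; at a site all derivatives of $\psi$ vanish.
In both cases $|\psi|\le1$ and $|\gb\psi|\le C$.
Since one weight in \eqref{q:psi} is at least $1/3$, each $\psi(x)$ has density at most $3/2$.

Call a site {\em $t$-open\/} if $\xi_v>t$, and {\em $t$-closed\/} otherwise.
As $G$ increases strictly, the weights map each triangle homeomorphically onto the simplex, so the level sets of $\psi$ have the topology of those of the linear interpolant.
Thus the components of $\{\psi>t\}$ correspond to $t$-open clusters.
For $t\notin\{\xi_v\}$ the components of $\{\psi=t\}$, called {\em contours}, are the percolation interfaces.
In a triangle, a contour is the zero set of $\sum_v(\xi_v-t)G(\lambda_v)$, which is strictly monotone parallel to each of the two edges crossed.
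So the length of a contour is at most $C$ times the number of edges it crosses.

We force the tracer by a mean gradient $e$, with $|e|=1$, which is the usual idealisation of a source at very large scales.
Thus $\tht=e\cdot x+\vartheta$, where $\vartheta$ is a steady solution of \eqref{q:dtht} with $g=-u\cdot e$:
\begin{equation}\label{q:stat}
   u\cdot\gb\tht=\Delta\tht,\qquad\langle\gb\tht\rangle=e.
\end{equation}
Here $\langle\cdot\rangle$ is expectation combined with the average over a lattice cell.
Up to a constant, \eqref{q:stat} has exactly one solution whose gradient is square integrable and stationary under lattice shifts \cite{JKO}.
Its dissipation rate and structure functions are
\[
   \chi:=\langle|\gb\tht|^2\rangle\quad\text{and}\quad
   S_p(r):=\avg_{|y|\le r}\,\langle|\tht(\cdot+y)-\tht|^p\rangle,
\]
where $\avg$ is the average over the set indicated.
Its spectral measure $\mu$ is defined by
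\begin{equation}\label{q:mu}
   \langle|\vartheta(\cdot+y)-\vartheta|^2\rangle=\int|\mathrm{e}^{\mathrm{i}k\cdot y}-1|^2\dd\mu(k),
\end{equation}
and $\langle|\Proj_{\kappa,\kappa'}\tht|^2\rangle:=\mu\{\kappa\le|k|<\kappa'\}$ is the variance in a shell.

The positive constants $c$ and $C$ never depend on $U$, $e$, $r$ or $\kappa$, and $X\asymp Y$ means $cY\le X\le CY$.
For a random variable, $\|X\|_p:=(\EV|X|^p)^{1/p}$.

\section{Structure Functions and Spectrum}

The role of the probability that a disc of radius $r$ meets a cliff is played by
\[
   \Phi(r):=L^{-1/4}\min\{r,r^{1/4}\}.
\]

\begin{theorem}\label{t:sf}
Let $u$ be given by \eqref{q:psi} and $\tht$ by \eqref{q:stat}.
There exist $q>2$ and $U_0$ such that, for $U\ge U_0$ and $0<p\le q$,
\begin{equation}\label{q:sf}
   S_p(r)\asymp L^p\,\Phi(r)\qquad\text{for }h\le r\le L,
\end{equation}
with constants depending only on $p$.
The lower bound holds for every $p>0$.
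Outside this range, $S_2(r)\asymp U^{10/13}r^2$ for $r\le h$ and $S_2(r)\asymp r^2$ for $r\ge L$.
\end{theorem}

\begin{theorem}\label{t:spec}
There is a constant $M$ such that, for $U\ge U_0$ and $1/L\le\kappa\le1/(Mh)$,
\begin{equation}\label{q:spec}
   \langle|\Proj_{\kappa,M\kappa}\tht|^2\rangle\asymp U^{7/13}\min\{\kappa^{-1/4},\kappa^{-1}\}.
\end{equation}
\end{theorem}

Dividing \eqref{q:spec} by $\kappa$ gives the slopes $-5/4$ and $-2$.
For $\kappa\ll1$ the energy spectrum of $u$ is of order $U^2\kappa^3$, so the BHT formula would give the slope $-1$ there.
The last shell in \eqref{q:spec} dissipates an amount of order $U^{10/13}\asymp\chi$, so $h$ is indeed the dissipation scale.

The increments are far from Gaussian.
Let $X:=|\tht(x+y)-\tht(x)|/L$, with $x$ uniform in a lattice cell and $y$ uniform in $|y|\le r$.
By \eqref{q:sf}, Markov's inequality and
$\EV X\le a^{1/2}\EV X^{1/2}+\|X\|_2\PR(X>a)^{1/2}$,
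we have $\PR(X>a)\asymp\Phi(r)$ for each small fixed $a>0$.
So jumps as large as the variation over a whole mixing length occur at every scale down to $h$.

We do not prove the upper bound in \eqref{q:sf} for $p>q$.
The only obstacle is the integrability of $\osc_{B_{3L}}\tht$.
On the event $\osc_{B_{3L}}\tht\le aL$, whose probability is at least $1-Ca^{-2}$ by Lemma~\ref{t:amp}, we have $X^p\le a^{p-1}X$ for all $p\ge1$.

\begin{proof}[Proof of Theorem~\ref{t:sf}]
The upper bound is Lemma~\ref{t:up}, and the lower bound for $p=1$ is Lemma~\ref{t:low}.
H\"older's inequality bounds $S_1$ in terms of $S_{1/2}$ and $S_p$ if $p>1$, and in terms of $S_p$ and $S_2$ if $p<1$.
With the upper bounds on $S_{1/2}$ and $S_2$, this gives the lower bound for all $p$.

Splitting an increment into $\lceil r'/r\rceil$ equal steps, and using Jensen's inequality, we have for $p\ge1$
\begin{equation}\label{q:sub}
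   S_p(r')\le C(r'/r)^pS_p(r)\quad\text{if }r'\ge r,\qquad S_p(r)\ge cr^p.
\end{equation}
The last two claims follow from \eqref{q:sub}, from \eqref{q:sf} at $r=h$ and $r=L$, and from $S_2(r)\le\chi r^2$ with Lemma~\ref{t:amp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:spec}]
By \eqref{q:mu},
\[
   S_2(r)\asymp r^2+\int\min\{1,r^2|k|^2\}\dd\mu(k).
\]
Hence $\mu\{|k|\ge\kappa\}\le CS_2(1/\kappa)$, which gives the upper bound.
For the lower bound take $r=1/(\sqrt M\kappa)$, and note that $a^{1/4}\le\Phi(ar)/\Phi(r)\le a$ for $a\ge1$.
The modes $|k|\ge M\kappa$ contribute to $S_2(r)$ at most $CS_2(1/(M\kappa))\le CM^{-1/8}L^2\Phi(r)$.
The term $r^2$ and the modes $|k|<\kappa$ contribute at most $CM^{-1}S_2(1/\kappa)\le CM^{-1/2}L^2\Phi(r)$.
For large $M$, the remaining shell must therefore carry at least $cL^2\Phi(r)$.
\end{proof}

\section{The Mixing Length}

In this section we show that $\tht$ varies by $O(L)$ over a distance $L$, with more than two moments.
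The percolation estimates used, (P1)--(P4) and Lemmas~\ref{t:arm}--\ref{t:circ}, are in the Appendix.
From now on $U$ is large, $\eps:=1/U=h^{13/3}$, and $\En(B):=\eps\int_B|\gb\tht|^2$.

Since $u\cdot\gb\tht=-U\gb\cdot(\psi\sgb\tht)$, there is a conjugate function $\sigma$ such that, for every constant $s$,
\begin{equation}\label{q:sig}
   \gb(\sigma-s\tht)=(\psi-s)\gb\tht-\eps\sgb\tht.
\end{equation}
Both $\tht$ and $\sigma$ are $C^1$.
Solving \eqref{q:sig} for $\sgb\tht$ and taking the divergence, we see that $\sigma-s\tht$ satisfies a uniformly elliptic equation in divergence form.
It therefore obeys the maximum principle, as does $\tht$.

Put $F:=(h\tht,\sigma)$, $A:=\langle\gb F\rangle$ and $D:=\eps\chi$.
Then $\det\gb F=-h\eps|\gb\tht|^2$, and $\det A=-hD$ because stationary gradients are orthogonal to mean-zero solenoidal fields.
The first row of $A$ is $he$, so
\begin{equation}\label{q:A}
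   |A|\ge\max\{h,D\}.
\end{equation}
By the ergodic theorem and the interior H\"older estimate at fixed $U$, almost surely
\begin{equation}\label{q:lin}
   F(x)=Ax+o(|x|)\qquad\text{as }|x|\to\infty.
\end{equation}
Thus $F$ is proper and has degree $-1$.
Its Jacobian has one sign, so every regular value has exactly one preimage.
The area formula then gives, for every rhombus $B$,
\begin{equation}\label{q:area}
   h\,\En(B)\le|F(B)|\le C(\osc_BF)^2.
\end{equation}

A {\em plateau of height $t>0$\/} is a component of $\{|\psi|>t\}$ with its holes filled in.
Let $\ell_s(B)$ be the length of the longest contour at level $s$ contained in $B$, and let
\[
   \bar\ell_t(B):=t^{-1}\int_{t/2<|s|<t}\ell_s(B)\dd s.
\]

\begin{lemma}\label{t:plat}
Let $P$ be a plateau of height $t$.
Suppose that the component of $\{|\psi|>t/2\}$ containing $\partial P$ lies in a rhombus $B$, and write $\bar\ell=\bar\ell_t(B)$.
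Then
\begin{align}
   &\osc_P\sigma+t\osc_P\tht\le C\bigl(\eps\bar\ell\,\En(B)/t\bigr)^{1/2},\label{q:pl1}\\
   &\osc_P\tht\le C_j\,(\eps\bar\ell/t^2)^j\osc_B\tht\qquad\text{for every integer }j\ge1.\label{q:pl2}
\end{align}
\end{lemma}

\begin{proof}
Say $\psi=t$ on $\partial P$.
For $t/2\le s\le t$, let $\Omega_s$ be the filled component of $\{\psi>s\}$ that grows out of $P$.
These sets decrease with $s$, and for almost every $s$ the boundary $\gamma_s$ of $\Omega_s$ is a contour.
By \eqref{q:sig} and the maximum principle,
\[
   \osc_{\Omega_s}(\sigma-s\tht)\le\eps\int_{\gamma_s}|\gb\tht|.
\]
Let $t/2\le s_1<s_2\le t$, and let $[\cdot]$ be the difference between two points of $\Omega_{s_2}$.
The Cauchy--Schwarz inequality and the coarea formula give
\begin{equation}\label{q:pl3}
   \int_{s_1}^{s_2}\bigl|[\sigma]-s[\tht]\bigr|\dd s\le C\eps\,(t\bar\ell)^{1/2}|\gb\tht|_{L^2(\Omega_{s_1})}.
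\end{equation}
For $(s_1,s_2)=(t/2,t)$ the left side is at least $ct(|[\sigma]|+t|[\tht]|)$, which proves \eqref{q:pl1}.

Now take $s_2-s_1=w:=t/(4j)$, so that the left side is at least $w^2|[\tht]|/4$.
Let $\phi:=w^{-1}\int_{s_1-w}^{s_1}1_{\Omega_s}\dd s$.
By the coarea formula, $\gb\phi$ equals $\gb\psi/w$ on the union of these $\gamma_s$ and vanishes elsewhere.
Hence $u\cdot\gb\phi=0$ and $|\gb\phi|_{L^2}^2\le Ct\bar\ell/w^2$.
Test \eqref{q:stat} with $\phi^2(\tht-\tht(x_0))$, where $x_0\in P$.
The advection term vanishes, and
\[
   |\gb\tht|_{L^2(\Omega_{s_1})}\le Cw^{-1}(t\bar\ell)^{1/2}\osc_{\Omega_{s_1-w}}\tht.
\]
With \eqref{q:pl3}, this gives $\osc_{\Omega_{s_2}}\tht\le C\eps t\bar\ell w^{-3}\osc_{\Omega_{s_2-2w}}\tht$.
Applying it $j$ times from $s_2=t$ proves \eqref{q:pl2}.
\end{proof}

To compare neighbouring plateaux we use {\em cells\/} $Q_z:=B_R(Rz)$, $z\in\Zahl^2$, where $R:=\lfloor\eta t^{-4/3}\rfloor$ for a small height $t$.
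The constants $\alpha,\beta,\delta,\eta$ and $N$ below are fixed in Lemma~\ref{t:good}.
\begin{itemize}
\item A {\em piece\/} of a cell $Q$ is a component of $Q\cap\{|\psi|>t\}$. It is {\em large\/} if its diameter is at least $\alpha R$.
\item A {\em contact\/} is an edge $ab$ in $Q$ with $\xi_a\ge\delta$ and $\xi_b\le-\delta$, both of whose ends lie in pieces of diameter at least $\delta R$.
\item Two pieces are {\em linked\/} if at least $\beta R^{7/4}$ contacts join them.
\item $Q$ is {\em good\/} if each of its four quarters contains a path in $\{|\psi|>t\}$ of diameter at least $\alpha R$, and all its large pieces belong to a family of at most $N$ pieces that is connected under linking.
\end{itemize}
Adjacent good cells share a quarter, so they have large pieces that intersect.

\begin{lemma}\label{t:amp}
We have $\chi\asymp U^{10/13}$, and there is $q_0>2$ such that $\|\osc_{B_L}\tht\|_{q_0}\le CL$.
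\end{lemma}

\begin{proof}
We use cells at height $t=h$, so that $R\asymp L$.

{\em Step 1: crossing a cliff.}
Let $ab$ be a contact and $abc$ a triangle of the cell.
Choose $c_1=c_1(\delta)$ small, and consider the segments $\lambda_c=s$ for $c_1<s<2c_1$.
Along each, $\psi$ runs from above $\delta/2$ to below $-\delta/2$.
The numerator in \eqref{q:psi} changes at a rate at least $c$, and the denominator is bounded.
So $\{|\psi|\le h\}$ meets the segment in an interval of length at most $Ch$, which joins the pieces of $a$ and $b$.
We call this interval a bridge.
On it $|\gb F|\le Ch|\gb\tht|$, by \eqref{q:sig} and $\eps\le h$.

Two linked pieces have $n\ge ch^{-7/3}$ contacts, whose bridges cover an area at most $Cnh$.
Averaging over these contacts and over $s$, we find a bridge with
\begin{equation}\label{q:bridge}
   \int|\gb F|\le C\,\frac hn\,(nh)^{1/2}\bigl(\En(Q)/\eps\bigr)^{1/2}\le C\bigl(h\,\En(Q)\bigr)^{1/2}.
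\end{equation}

{\em Step 2: one block.}
Let $H:=KR$ with $K$ a large integer.
Call $z\in\Zahl^2$ {\em tame\/} if
\begin{itemize}
\item a circuit of good cells $Q_y$ with $K<\|y-Kz\|\le2K$ surrounds $Hz$;
\item every component of $\{|\psi|>h/2\}$ that meets $B_{3H}(Hz)$ lies in the interior of $B_{5H}(Hz)$;
\item $\bar\ell_h(B_{5H}(Hz))\le K'L^{7/4}$.
\end{itemize}
This event depends only on the sites of $B_{5H}(Hz)$.
By Lemmas~\ref{t:good} and \ref{t:circ}, (P3) and \eqref{q:len}, its probability exceeds the threshold $1-\pi_0$ of Lemma~\ref{t:circ} if $K$ and then $K'$ are large constants.

If $z$ is tame, a bounded number of pieces and bridges from the circuit contain a closed curve that winds around $B_H(Hz)$.
We apply \eqref{q:pl1} to the pieces, noting that $\eps L^{7/4}/h=h$, and \eqref{q:bridge} to the bridges.
The maximum principle then gives
\begin{equation}\label{q:block}
   \osc_{B_H(Hz)}F\le C\bigl(h\,\En(B_{5H}(Hz))\bigr)^{1/2}.
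\end{equation}

{\em Step 3: many blocks.}
Let $f(z):=\En(B_{H/2}(Hz))/(hH^2)$, so that $\EV f\asymp D/h$.
Apply Lemma~\ref{t:circ} to the tame sites.
For $n\ge\rho(z)$ we sum \eqref{q:block} along each of the $n/2$ circuits, use the maximum principle, and average over the circuits:
\begin{equation}\label{q:many}
   \osc_{B_{nH}(Hz)}F\le CnhH\avg_{\|y-z\|\le7n}f(y)^{1/2}.
\end{equation}
Letting $n\to\infty$ and using \eqref{q:lin} and the ergodic theorem, we get $|A|\le C(hD)^{1/2}$.
By \eqref{q:A}, $D\asymp h$.
This is the claim on $\chi$, and it shows that $\EV f\le C$.

{\em Step 4: higher moments.}
Extend $f$ and $\rho$ to the plane as constants on the unit tiles $B_{1/2}(z)$.
By \eqref{q:area} and \eqref{q:many},
\begin{equation}\label{q:rh}
   \avg_{B_n(x)}f\le C\bigl(\avg_{B_{20n}(x)}f^{1/2}\bigr)^2\qquad\text{for }n\ge\rho(x).
\end{equation}
Let $\rho_*(x):=\sup_y\{\rho(y)-\|x-y\|/100\}$, which is $\frac1{100}$-Lipschitz and has exponential tails.
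Partition the plane into the maximal dyadic unions of tiles $T$ whose side is at most $\inf_T\rho_*$.
On each $T$ the side lies between $\rho_*/3$ and $\rho_*$.
Let $\tilde f:=\avg_Tf$ on $T$.
We claim that for {\em all\/} $x$ and $n>0$,
\begin{equation}\label{q:rh2}
   \avg_{B_n(x)}\tilde f\le C\bigl(\avg_{B_{62n}(x)}\tilde f^{1/2}\bigr)^2.
\end{equation}
If $n\le\rho_*(x)$, every $T$ meeting $B_n(x)$ has side at least $n/4$, so it fills a fixed fraction of $B_{2n}(x)$, and \eqref{q:rh2} follows.
If $n>\rho_*(x)$, every $T$ meeting $B_{60n}(x)$ has side at most $2n$.
Then $\int_{B_n(x)}\tilde f\le\int_{B_{3n}(x)}f$, and $\int_{B_{60n}(x)}f^{1/2}\le\int_{B_{62n}(x)}\tilde f^{1/2}$ by Jensen's inequality.
So \eqref{q:rh2} follows from \eqref{q:rh}.

A covering reduces the factor $62$ to $2$.
Gehring's lemma \cite[Ch.~V, Prop.~1.1]{Gi} then yields $s>1$, depending only on the constant in \eqref{q:rh2}, with
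$(\avg_{B_n}\tilde f^s)^{1/s}\le C\avg_{B_{2n}}\tilde f$.
For large $n$ the right side is at most $C\avg_{B_{4n}}f\to C\,\EV f$.
Since $f\le\rho_*^2\tilde f$, H\"older's inequality and the ergodic theorem give $\|f\|_{s'}\le C$ for a fixed $s'\in(1,s)$.
Finally we use \eqref{q:many} with $n=\rho(0)$ and sum over the values of $\rho(0)$.
This gives $\|\osc_{B_H}F\|_{q_0}\le ChH$ for $2<q_0<2s'$, and $H\asymp L$.
\end{proof}

\section{Plateaux and Cliffs}

We now go below the mixing length.
Fix $2<q<q_1<q_0$, and let $t_k:=2^kh$.
For $k\ge0$, let $\omega_k$ be the largest oscillation of $\tht$ on a plateau of height $t_k$ that meets $B_{3L}$, or zero if there is none.
Let $\omega_{-1}:=\osc_{B_{3L}}\tht$.

Let $\nu\ge3$ be the least integer such that all plateaux of height $h/2$ that meet $B_{3L}$ lie in $B_{\nu L}$.
By (P3) on dyadic scales, $\PR(\nu>n)\le C\mathrm{e}^{-cn}$.
By \eqref{q:len} and Lemma~\ref{t:amp}, for every $s<\infty$,
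\[
   \|\eps\bar\ell_{t_k}(B_{nL})/t_k^2\|_s\le C_sn^2\eps L^2t_k^{-5/3}=C_sn^22^{-5k/3},
   \qquad\|\osc_{B_{nL}}\tht\|_{q_0}\le Cn^2L.
\]
We apply \eqref{q:pl2} with $B=B_{\nu L}$, use H\"older's inequality and sum over the values of $\nu$.
This shows that high plateaux are very flat:
\begin{equation}\label{q:flat}
   \|\omega_k\|_{q_1}\le C_j2^{-5jk/3}L\qquad\text{for all }k\ge-1\text{ and }j\ge1.
\end{equation}

\begin{lemma}\label{t:up}
For $0<p\le q$ and $h\le r\le L$, we have $S_p(r)\le C_pL^p\Phi(r)$.
\end{lemma}

\begin{proof}
Let $m:=\lceil r\rceil$, and for $x\in B_L$ let $z$ be the point of $m\Zahl^2$ whose tile $B_{m/2}(z)$ contains $x$.
Call $x$ {\em $k$-exposed\/} if $|\psi(x)|\le t_k+r\sup|\gb\psi|$ and the two-arm event $\Arm_{t_k}(4m,L)$ of the Appendix occurs around $z$.
Here $\sup|\gb\psi|$ stands for its deterministic bound.

If $x$ is not $k$-exposed, the disc of radius $r$ about $x$ lies in one plateau of height $t_k$.
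This is clear if the first condition fails.
If the second fails, a circuit in $\{|\psi|>t_k\}$ surrounds the disc.
Every point is exposed once $t_k\ge1$.
Considering the largest $k$ for which $x$ is not exposed, or $k=-1$ if there is none, we find
\[
   \sup_{|y|\le r}|\tht(x+y)-\tht(x)|^p\le\sum_{k\ge0}1\{x\text{ is $k$-exposed}\}\,\omega_{k-1}^p.
\]

Let $V_k$ be the fraction of $B_L$ that is $k$-exposed.
We use Lemma~\ref{t:mom} with $n=L$.
For $r>1$ we take $Y_z=1$.
For $r\le1$ we take for $Y_z$ the fraction of the tile where the first condition holds, so that $\EV Y_z\le C(t_k+r)\le C2^kr$.
As $t_k^{1/3}=2^{k/3}L^{-1/4}$ and $(m/L)^2\le C\Phi(r)$, both cases give
\[
   \|V_k\|_s\le C_s2^{4k/3}\Phi(r)\qquad\text{for all }s<\infty.
\]
Averaging over $B_L$, and using H\"older's inequality and \eqref{q:flat} with $j\ge1/p$,
\[
   S_p(r)\le C\sum_{k\ge0}\EV(V_k\omega_{k-1}^p)\le C_pL^p\Phi(r)\sum_{k\ge0}2^{4k/3-5jpk/3}\le C_pL^p\Phi(r).\qedhere
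\]
\end{proof}

For the lower bound we show that the mean gradient is carried by jumps between plateaux, and that these jumps can be seen at every scale.

\begin{lemma}\label{t:low}
For $0<r\le L$, we have $S_1(r)\ge cL\Phi(r)$.
\end{lemma}

\begin{proof}
We use cells at height $t=t_k$, with $k$ a large constant to be chosen, so that $R\asymp2^{-4k/3}L$.
Until $k$ is chosen, constants do not depend on it.
Let $m_0\le m\le\delta R/100$ as in Lemma~\ref{t:fat}, and put $r:=21m$.

Suppose that $Q_0$ is good and {\em thick}, in the sense of that lemma.
Let $P$ and $P'$ be the plateaux of two linked pieces.
There are at least $c(R/m)^{7/4}$ tiles of side $m$ near each of which we find rhombi $B\subset P$ and $B'\subset P'$ of radius $\delta'm$, with $|x-x'|\le r$ on $B\times B'$.
The distance between the sets $\tht(P)$ and $\tht(P')$ is at most the average of $|\tht(x)-\tht(x')|$ over $B\times B'$.
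The sets $B\times B'$ have bounded overlap, so summing over the tiles shows that this distance is at most
\[
   J:=C\Bigl(\frac mR\Bigr)^{7/4}m^{-4}\int_{B_{2R}}\int_{|y|\le r}|\tht(x+y)-\tht(x)|\dd y\dd x.
\]
Note that $\EV J\le C(R/m)^{1/4}S_1(r)$.
The oscillation of $\tht$ over the union of the large pieces of $Q_0$ is thus at most $W:=2N(\omega_k+J)$.
Let $W_z$ be the corresponding variable for $Q_z$.

Apply Lemma~\ref{t:circ} to the cells that are good and thick.
For large $n$ there are $n/2$ disjoint circuits of them, at distances between $nR$ and $2nR$ from the origin.
By \eqref{q:lin}, the values of $\tht$ on the large pieces of one circuit spread over at least $cnR-o(n)$, uniformly in the circuit.
Consecutive cells have intersecting large pieces, so the sum of $W_z$ along each circuit is at least $cnR-o(n)$.
We sum over the circuits, divide by $n^2$ and use the ergodic theorem.
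With \eqref{q:flat} for $j=1$, this gives
\[
   R\le C\,\EV W\le C2^{-k/3}R+C(R/m)^{1/4}S_1(r).
\]
Fix $k$ so that the first term is at most $R/2$.
Then $R\asymp L$ and $S_1(r)\ge cL^{3/4}r^{1/4}$.

This proves the claim for the multiples of $21$ between $C$ and $cL$.
The first inequality in \eqref{q:sub} extends it to all $r\le cL$, and the second covers $cL\le r\le L$.
\end{proof}

\section*{Appendix: Percolation Estimates}
\renewcommand{\theequation}{A.\arabic{equation}}\setcounter{equation}{0}

A site is $t$-open with probability $(1-t)/2$.
Besides the FKG and BK inequalities, we use the following facts for $|t|\le1/2$.
\begin{itemize}
\item[(P1)] Parallelograms of bounded aspect ratio and size at most $C|t|^{-4/3}$ have $t$-open crossings with probability bounded away from $0$ and $1$.
\item[(P2)] For $1\le m\le n\le|t|^{-4/3}$ and $j=2,3,4$, the probability that $j$ disjoint arms at level $t$ join $\partial B_m$ to $\partial B_n$ is at most $C(m/n)^{(j^2-1)/12}$.
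Here each arm is open or closed, both types occur, and they alternate if $j=4$.
\item[(P3)] For $t>0$, $B_n$ meets a $t$-open cluster of diameter at least $n$ with probability at most $C\exp(-cnt^{4/3})$.
\item[(P4)] Let $\Omega$ be a smooth Jordan domain with two marked boundary points.
Declare one boundary arc of the lattice approximation to $R\Omega$ open and the other closed, and consider the interface at level $0$ between the marked points.
Scaled by $1/R$ and run at $R^{7/4}$ edges per unit time, it converges in law, in the uniform metric, to a continuous curve as $R\to\infty$.
\end{itemize}
The near-critical theory of Kesten \cite{Ke,No} gives (P1)--(P3) in terms of critical arm probabilities and the correlation length.
The exponents are from \cite{SW}.
That they hold up to constants, and hence that the correlation length is of order $|t|^{-4/3}$, is proved in \cite{DG}.
Fact (P4) is \cite[Theorem~1.4]{HLS} with the normalisation from \cite{DG}.

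We also note that a contour which separates, within a rhombus, two connected sets of diameter at least $r$ has diameter at least $r$.
Otherwise it lies in a smaller rhombus whose complement is connected and meets both sets.

For $t\ge0$, let $\Arm_t(m,n)$ be the event that $\partial B_m$ is joined to $\partial B_n$, within the annulus, both by a $(-t)$-open path and by a $t$-closed path.
The paths may intersect, and the event is certain if $m\ge n$.

\begin{lemma}\label{t:arm}
{\rm(a)} For $1\le m\le n$, $\PR\,\Arm_t(m,n)\le Cm^{1/4}(n^{-1/4}+t^{1/3})$.

There is $\eta_0>0$ such that the following hold for $1\le r\le n\le\eta_0t^{-4/3}$.

{\rm(b)} With probability at most $Ctn^{1/2}$, there is a $0$-open path from $0$ to $\partial B_n$ and a $0$-closed path from $\partial B_1$ to $\partial B_n$, but no $t$-open path from $0$ to $\partial B_n$.

{\rm(c)} With probability at most $Ctn^2r^{-5/4}$, two $t$-open clusters of $B_n$ of diameter at least $r$ lie in one $0$-open cluster of $B_n$.
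\end{lemma}

\begin{proof}
Write $d\wedge r=\min\{d,r\}$ and $\pi(d,r):=(d\wedge r)^{-5/4}((d\wedge r)/r)^{2/3}$.
By (P2) and independence, $C\pi(d,r)$ bounds the probability that a site has four arms to distance $c(d\wedge r)$ and three arms to distance $cr$.
Moreover,
\begin{equation}\label{q:pisum}
   n\sum_{1\le d\le Cn}\pi(d,r)\le Cn^2r^{-5/4}\qquad\text{for }r\le n.
\end{equation}

For (c), raise the level from $0$ to $t$.
The two clusters become disconnected when some site $v$ closes, at a level $\xi_v\in(0,t]$.
Let $d-1$ be the distance from $v$ to $\partial B_n$.
Two distinct open clusters of diameter at least $r$ touch $v$, so $v$ has four arms to distance $c(d\wedge r)$.
It also has three arms to distance $cr$, the closed one running along the contour that separates the two clusters.
Integrating over $\xi_v$ and using \eqref{q:pisum} proves (c).

For (a) and (b), fix $n_0\le t^{-4/3}$, with $t\le1/2$, and let
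\[
   \Lambda(t):=\max_{1\le m\le n\le n_0}(n/m)^{1/4}\,\PR\,\Arm_t(m,n).
\]
This is continuous in $t$, with $\Lambda\ge1$ and $\Lambda(0)\le C_0$.
Let $0\le m\le n/2$, $n\le n_0$, $m':=\max\{m,1\}$ and $|s|,|s'|\le t$.
Let $O_s$ be the event that an $s$-open path joins $\partial B_m$ to $\partial B_n$, and $O'_{s'}$ the event that an $s'$-closed path joins $\partial B_{m'}$ to $\partial B_n$.
Then $|\partial_s\PR(O_s\cap O'_{s'})|$ is at most the sum over $v$ of the probability, given $\xi_v=s$, that $v$ is pivotal for $O_s$ and $O'_{s'}$ occurs.

Let $r:=\max\{\|v\|,1\}$, and let $d-1$ be the distance from $v$ to $\partial B_m\cup\partial B_n$.
If $v\ne0$ is pivotal, it lies on an open crossing and on a closed circuit around the origin.
Inside $B_{r/8}(v)$ these give an event of probability at most $C\pi(d,r)$.
In addition $\Arm_t(m',r/2)$ and $\Arm_t(2r,n)$ occur.
The three events depend on disjoint sets of sites, and the last two have joint probability at most $C\Lambda(t)^2(m'/n)^{1/4}$.
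For bounded $r$ the outer event alone gives the same bound.
Using \eqref{q:pisum} on dyadic shells,
\begin{equation}\label{q:der}
   |\partial_s\PR(O_s\cap O'_{s'})|\le C\Lambda(t)^2n^{3/4}(m'/n)^{1/4}.
\end{equation}
For $m\ge1$ the same holds for $\partial_{s'}$.
Integrating from $(s,s')=(0,0)$ to $(-t,t)$ gives $\Lambda(t)\le C+Ctn_0^{3/4}\Lambda(t)^2$.
By continuity in $t$, $\Lambda(t)\le C$ as long as $n_0\le\eta_0t^{-4/3}$.
This proves (a) for $n\le\eta_0t^{-4/3}$, and monotonicity in $n$ gives the remaining cases.
For (b), integrate \eqref{q:der} over $0<s<t$ with $m=0$ and $s'=0$.
\end{proof}

\begin{lemma}\label{t:mom}
Let $1\le m\le Cn$.
For $z\in m\Zahl^2\cap B_{Cn}$, let $Y_z\in[0,1]$ depend only on the sites of $B_{3m}(z)$, with $\EV Y_z\le\tau$.
Let $X$ be the sum of $Y_z$ over those $z$ around which $\Arm_t(4m,n)$ occurs.
Then, for every $s<\infty$,
\[
   \|X\|_s\le C_s\bigl\{1+\tau(n/m)^2m^{1/4}(n^{-1/4}+t^{1/3})\bigr\}.
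\]
Furthermore, for every level $t\in[-1,1]$,
\begin{equation}\label{q:len}
   \|\ell_t(B_n)\|_s\le C_sn^2(n^{-1/4}+|t|^{1/3}).
\end{equation}
\end{lemma}

\begin{proof}
By splitting into residue classes we may assume that the points $z$ are at least $20m$ apart.
As the summands are at most $1$, it suffices to bound products over distinct points $z_1,\dots,z_k$.
Let $d_i$ be the minimum of $n$ and the distances from $z_i$ to the other points.
The rhombi $B_{3m}(z_i)$ and the annuli of radii $(4m,d_i/3)$ are all disjoint.
By Lemma~\ref{t:arm}(a), the expected product is at most
\[
   \{C\tau(1+t^{1/3}n^{1/4})\}^k\prod\nolimits_i(m/d_i)^{1/4}.
\]
It remains to see that the last product sums to at most $C_k(n/m)^{7k/4}$.
For $k\ge2$, bound it by $C_k$ times the sum over maps $i\mapsto j(i)\ne i$ of $\prod_i(m/\|z_i-z_{j(i)}\|)^{1/4}$.
Each map defines a multigraph with $k$ edges, in which every subgraph has a vertex of degree $g\le2$.
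Summing over the position of that vertex gives at most $C(n/m)^{2-g/4}$, by the Cauchy--Schwarz inequality.
Removing the vertices one at a time proves the claim.

A contour in $B_n$ with diameter in $[r,2r)$ lies in one of $C(n/r)^2$ fixed rhombi of radius $4r$.
The event $\Arm_{|t|}(4,r/4)$ occurs around each site next to it.
By the first part with $m=1$, the longest such contour has $L^s$ norm at most $C_s(n/r)^{2/s}r^2(r^{-1/4}+|t|^{1/3})$.
For $s\ge2$ the sum over dyadic $r$ gives \eqref{q:len}.
\end{proof}

\begin{lemma}\label{t:good}
Let $\pi_0$ be as in Lemma~\ref{t:circ}.
The constants $\alpha,\beta,N,\delta,\eta$ can be chosen so that, for all sufficiently small $t$, a cell is good with probability at least $1-\pi_0/2$.
\end{lemma}

\begin{proof}
We choose the constants in the order given, making each of the five properties below fail with probability at most $\pi_0/10$.
Call a component of $Q\cap\{\psi=0\}$ {\em long\/} if its diameter is at least $\alpha R$.

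(i) Each quarter contains a $t$-open path of diameter at least $\alpha R$.
This follows from (P1), applied in $c\alpha^{-2}$ disjoint rhombi.

(ii) Each long contour crosses at least $2\beta R^{7/4}$ edges.
Such a contour crosses one of $C/\alpha$ strips of width $\alpha R/3$ parallel to a lattice axis.
Cut each strip off beyond $Q$ by smooth caps, and mark a point on each cap, so that one long side is open and the other closed.
An arc that crosses the strip has an open path on one side and a closed path on the other, and each path reaches both long sides.
The arc is therefore part of the interface in (P4).
The rescaled interfaces are tight, hence equicontinuous with high probability, which gives (ii).

(iii) There are fewer than $N$ long contours.
An edge crossed by one has two arms at level $0$ to distance $\alpha R/4$.
The expected number of such edges is at most $C_\alpha R^{7/4}$, so (iii) follows from (ii) and Markov's inequality.

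(iv) At most $\beta R^{7/4}$ of the edges crossed by long contours are not contacts.
The moduli $|\xi_v|$ are independent of the signs.
So the expected number of these edges that lie within $2\delta R$ of $\partial Q$, or have an end with $|\xi_v|<\delta$, is at most $C_\alpha\delta R^{7/4}$.
Of the others, the expected number with an end that is not in a piece of diameter at least $\delta R$ is at most $CtR^{5/2}\le C\eta^{3/4}R^{7/4}$, by Lemma~\ref{t:arm}(b) and its mirror image.

(v) No component of $Q\cap\{\psi\ne0\}$ contains two pieces of diameter at least $\delta R$.
By Lemma~\ref{t:arm}(c), this fails with probability at most $C\delta^{-5/4}\eta^{3/4}$.

By (ii), (iv) and (v), the two components on either side of a long contour each contain exactly one piece of diameter at least $\delta R$, and these two pieces are linked.
The components of $Q\cap\{\psi\ne0\}$ form a tree whose edges are the contours.
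The path in this tree between two large pieces uses only contours that separate them, and those are long.
By (iii), all these paths together involve at most $N$ pieces.
\end{proof}

Call a contact $ab$ {\em fat\/} at scale $m$ if the following holds inside $B_{6m}(a)$: the site $a$ is joined in $\{\psi>t\}$ to a circuit in $\{\psi>t\}$ that surrounds a rhombus of radius $\delta'm$, and likewise for $b$ and $\{\psi<-t\}$.
Call a cell {\em thick\/} if every linked pair has fat contacts in at least $c_2(R/m)^{7/4}$ of the tiles $B_{m/2}(mz)$.

\begin{lemma}\label{t:fat}
There are $\delta',c_2,m_0>0$ such that, for small $t$ and $m_0\le m\le\delta R/100$, a cell is thick with probability at least $1-\pi_0/2$.
\end{lemma}

\begin{proof}
Let $\Pi:=[-4m,4m]\times[2m,4m]$ in lattice coordinates.
We first show that, with probability as close to $1$ as we wish if $\delta'$ is small and $m_0$ large, every $t$-open vertical crossing of $\Pi$ is joined to an open circuit around a rhombus of radius $\delta'm$.
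Only sites in $[-6m,6m]\times[2m,4m]$ will be used.

Let $\gamma_1$ be the leftmost open crossing, and $\gamma_{i+1}$ the leftmost one strictly to the right of $\gamma_i$.
Every open crossing meets some $\gamma_i$, and their number has a geometric tail by (P1) and BK.
So it suffices to treat one $\gamma_i$.
Given $\gamma_i$, the sites to its right are unexplored.

Let $w:=m/(10n)$, and take $n$ horizontal strips of height $w$, with spacing $10w$, in the middle half of $\Pi$.
In each strip let $v$ be a rightmost site of $\gamma_i$.
The rhombus of side $w$ just to the right of $v$ in the strip is unexplored.
Replace the explored sites by independent copies.
By (P1) and FKG, with probability at least $c$ that rhombus contains an open circuit around a rhombus of radius $w/10$, and this circuit is joined within $B_{4w}(v)$ to an open circuit around $v$.
The second circuit meets $\gamma_i$.
Following the connection until it first hits $\gamma_i$ uses only unexplored sites.
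The $n$ trials are independent, so all fail with probability at most $(1-c)^n$.
This proves the claim, with $\delta'=1/(100n)$.

Let $\mathcal F$ be the event that this property holds for both signs of $\psi$, in all four parallelograms of this shape around a site $a$.
On $\mathcal F$, any contact $ab$ is fat.
A contact also forces $\Arm_0(1,m)$ and $\Arm_0(7m,\delta R/4)$ around $a$, and these are independent of each other and of $\mathcal F$.
So the expected number of contacts that are not fat is at most $C\,\PR(\mathcal F^c)R^{7/4}$.
For small $\delta'$ there are fewer than $\beta R^{7/4}/2$ of them, except with probability $\pi_0/4$.

Let $N_z$ be the number of contacts $ab$ with $a\in B_{m/2}(mz)$.
It is at most $6$ times the number of sites of that tile with $\Arm_0(4,m)$.
It vanishes unless the independent event $\Arm_0(2m,\delta R/4)$ occurs around $mz$.
By Lemma~\ref{t:mom},
\[
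   \EV\sum\nolimits_zN_z^2\le C(R/m)^2m^{7/2}(m/R)^{1/4}=C(Rm)^{7/4}.
\]
Thus $\sum_zN_z^2\le C'(Rm)^{7/4}$ except with probability $\pi_0/4$.
By the Cauchy--Schwarz inequality, $\beta R^{7/4}/2$ fat contacts then occupy at least $c_2(R/m)^{7/4}$ tiles.
\end{proof}

The last lemma is the standard Peierls estimate.

\begin{lemma}\label{t:circ}
There is $\pi_0>0$ with the following property.
Let the points of $\Zahl^2$ be marked in a stationary way, each with probability at least $1-\pi_0$, and independently on sets more than $20$ apart.
Then there is a stationary integer field $\rho(z)\ge1$, with $\PR(\rho(z)>n)\le C\mathrm{e}^{-cn}$, such that for all $n\ge\rho(z)$ the annulus $n<\|y-z\|\le2n$ contains at least $n/2$ disjoint marked nearest-neighbour circuits around $z$.
\end{lemma}

\begin{proof}
By planar duality, the maximal number of such circuits equals the minimal number of marked points on a path that crosses the annulus with diagonal steps allowed.
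There are at most $Cn8^n$ choices for the first $n$ points of such a path, which may be taken distinct.
For each choice, half of them are unmarked with probability at most $2^n\pi_0^{cn}$.
For small $\pi_0$ the union bound is exponentially small, and we sum it over $n$.
\end{proof}

\end{document}
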